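\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\kk}{{\bf k}}
\begin{document}

\title{PAIRING GAP OF THE DILUTE 2D ATTRACTIVE HUBBARD MODEL
AT ARBITRARY COUPLING.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zero-temperature one-particle spectral functions of the
attractive Hubbard model on the square lattice have a gap for every $U<0$, at
all densities below a positive threshold. There is also a spin gap. The bounds
are uniform in the volume, and no ansatz is made. At weak coupling the gap (in
units of $t$) and the density threshold are both at least $e^{-ct/|U|}$, with
$c$ a numerical constant. Such a gap had previously been proved only at strong
coupling. As the density tends to zero the order parameter vanishes while the
gap stays open, and the spectral weight concentrates on two explicit branches.
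On the cubic lattice the same results hold for every $U$ that binds two
particles, and this range is optimal.\\
\\
Pacs numbers: 71.10.Fd, 74.20.Fg, 74.20.Mn
\end{abstract}
\maketitle

In a superconductor with small pairs, as has often been proposed for the
high-$T_c$ oxides, the energy needed to break a pair need not be set by the
order parameter. The attractive Hubbard model is the simplest lattice model in
which to examine this possibility \cite{Micnas}.

Leggett \cite{Leggett} and Randeria, Duan and Shieh \cite{RDS} found within
mean field theory that the two quantities separate at low density.
Rodr\'{\i}guez-N\'u\~nez, Cordeiro and Delfino \cite{RCD} included correlations
by fitting three poles to the moments of Nolting \cite{Nolting}, with the
chemical potential near the bottom of the band. They also concluded that gap and
order parameter differ. Their ansatz, however, presupposes the gap, and their
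expansion in the order parameter is not valid at $T=0$.

Less is known about the exact spectrum. Lieb and Wu \cite{LW} solved the chain.
Lieb \cite{Lieb} proved that the ground state with an even number of particles
is a unique singlet, which gives no gap uniform in the volume. Goto, Koma and
Yoshida \cite{GKY} bounded the energy of a class of trial excitations at strong
coupling and low density. The closest result is that of Grover \cite{Grover},
who proved a uniform one-particle and spin gap on any graph. In $d$ dimensions
his condition is $|U|/2+\big|\mu+|U|/2\big|>(1+\sqrt2)\,2dt$. On the square
lattice it holds at all densities if $|U|>19.32\,t$. Even in the dilute limit it
requires a pair binding energy above $11.3\,t$, so weak and intermediate
coupling, including the value $U=-4t$ of Ref.~\cite{RCD}, are left open.

We will remove the restriction on the coupling at low density. The proof writes
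the Hamiltonian as a sum of local squares, shows that these squares are small in
every low-energy state, and then uses the spin commutation relations to show
that the spin of such a state is exactly zero. Lower bounds on the total energy
of fermions with point interactions were recently obtained through lattice
approximations \cite{Stab}, and we claim no priority for the inequality
$H_*\ge0$ below. What we need is its local form. We also adapt localization in
Fock space \cite{DG} and the energy filters of Hastings \cite{Hastings}.

We work on the torus $(\mathbb Z/L\mathbb Z)^d$, $d=2$ or $3$, with $t=1$ and
$g=-U>0$:
\begin{equation}
H_\mu=\sum_{\kk\sigma}(\varepsilon_\kk-\mu)c^\dagger_{\kk\sigma}c_{\kk\sigma}
-g\sum_x b_x^\dagger b_x,\qquad b_x=c_{x\dn}c_{x\up},\qquad
\varepsilon_\kk=-2\sum_{i=1}^d\cos k_i .
\end{equation}
The binding energy $2m_L>0$ of a single pair is fixed by
\begin{equation}\label{two}
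\frac1{L^d}\sum_\kk\frac1{2h_\kk}=\frac1g,\qquad h_\kk=\varepsilon_\kk+2d+m_L .
\end{equation}
Replacing the sum by an integral gives the binding energy $E_b$ on the infinite
lattice. It is positive for all $g$ if $d=2$, and for $g>g_c\approx7.9$ if $d=3$.

Let $H_*$ be $H_\mu$ at $\mu_*=-2d-m_L$. Let $E_N$ be its lowest $N$-particle
eigenvalue and $\Omega_N$ a corresponding unit eigenvector. With $\omega$
measured from $\mu_*$, the diagonal spectral function is $A=A^++A^-$, where
\begin{align}
A^+(\kk,\omega)&=\langle\Omega_N,c_{\kk\up}\,\delta(\omega-H_*+E_N)\,
c^\dagger_{\kk\up}\Omega_N\rangle,\\
A^-(\kk,\omega)&=\langle\Omega_N,c^\dagger_{\kk\up}\,\delta(\omega+H_*-E_N)\,
c_{\kk\up}\Omega_N\rangle .
\end{align}
With $\bar E=(E_N+E_{N-2})/2$, the off-diagonal one is
\begin{equation}
B(\kk,\omega)=\langle\Omega_{N-2},[c_{\kk\up}\delta(\omega-H_*+\bar E)c_{-\kk\dn}
+c_{-\kk\dn}\delta(\omega+H_*-\bar E)c_{\kk\up}]\Omega_N\rangle .
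\end{equation}
The density per spin is $\rho=N/2L^d$, and the order parameter is
$\Delta_o=gL^{-d}\|\sum_xb_x\Omega_N\|$. Put $M=2+g+1/E_b$. Throughout, $C$
denotes a positive constant, changing from line to line, that is bounded by a
fixed numerical power of $M$.

\medskip\noindent{\bf Theorem.} {\it Suppose $E_b>0$. There are
$\Delta\ge M^{-p}$ and $\rho_0\ge M^{-p}$, with $p$ a numerical constant, such
that the following holds for every $L$ and every even $N$ with
$0<\rho\le\rho_0$.

(i) $E_{N\pm1}\ge E_N+\Delta$, whereas
$|E_{N\pm2}-E_N|\le C\rho^{1/8}\le\Delta$. Every $N$-particle eigenstate of
nonzero total spin has energy at least $E_N+\Delta$.

(ii) $A(\kk,\omega)=B(\kk,\omega)=0$ for all $\kk$ and $|\omega|<\Delta$,
whereas $\Delta_o\le g\sqrt\rho$.

(iii) The second moments about the branches $\omega=\pm h_\kk$ satisfy}
\begin{equation}\label{mom}
\int(\omega-h_\kk)^2A(\kk,\omega)\,d\omega=g^2\rho,\qquad
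\frac{\sum_\kk\int(\omega+h_\kk)^2A^-(\kk,\omega)\,d\omega}
{\sum_\kk\int A^-(\kk,\omega)\,d\omega}\le C\rho^{1/4}.
\end{equation}

\medskip
The first relation in (\ref{mom}) is a known sum rule \cite{Nolting}. For $d=2$,
the inequality $\varepsilon_\kk+4\le|\kk|^2$ gives
$8\pi/g\ge\ln(1+2\pi^2/E_b)$, so $E_b\ge e^{-8\pi/g}$. Hence
$\Delta,\rho_0\ge e^{-c/g}$ for $g\le1$.

Before the proof we fix some notation. We write $\sigma=\pm$ for $\up,\dn$, and
$|O|^2=O^\dagger O$, ${\rm Re}\,O=(O+O^\dagger)/2$,
$c_\sigma(u)=\sum_yu(y)c_{y\sigma}$ for real $u$. Distances $|x|$ are taken in the
maximum norm. For a site quantity $f_x$ we put $f(R)=\sum_{|x|\le R}f_x$. The
letter $K$ denotes a nonnegative function, changing from line to line, with
$\|K\|\equiv\sum_x(1+|x|)^4K(x)\le C$. This norm is submultiplicative under
convolution, and
\begin{equation}\label{conv}
(K*f)(R)\le Cf(2R)+C/R\qquad\text{if }0\le f_x\le C .
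\end{equation}

Let $h$ be the one-particle operator with eigenvalues $h_\kk$. We have
$E_b\le2m_L\le g$. The first inequality holds because the periodic Green's
function is a sum of positive images of the infinite-lattice one, and the second
because $h\ge m_L$. For $F$ smooth on $[m_L,m_L+4d]$, integration by parts in
$\kk$ and the same sum over images give, for each fixed $j>d$,
\begin{equation}\label{decay}
|F(h)_{xy}|\le C\|F\|_{C^j}(1+|x-y|)^{-j}.
\end{equation}

We first treat the threshold $\mu=\mu_*$ and then raise the chemical potential.

\subsection{Threshold case.}

The pair wave function centered at $x$ is $w^x=(g/2)h^{-1}\delta_x$. We write
$w^x(y)=w(y-x)\ge0$. Equation (\ref{two}) says that $w(0)=1$, and so
$\sum_{xy}w(x-y)c^\dagger_{x\up}c^\dagger_{y\dn}|0\rangle$ is annihilated by
$H_*$. For a real function $F(\lambda)$ define
\begin{equation}
\Gamma_{x\sigma}[F]=c_\sigma(hF(h)\delta_x)
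-\sigma\frac g2\,c^\dagger_{-\sigma}(F(h)\delta_x)\,b_x,\qquad
T_{x\sigma}[F]=c_\sigma(F(h)\delta_x)\,b_x .
\end{equation}
Thus $\Gamma$ is a Bogoliubov operator in which the order parameter is replaced
by the operator $gb_x$. An important case is
\begin{equation}
a_{x\sigma}\equiv\Gamma_{x\sigma}[1/\lambda]
=c_{x\sigma}-\sigma c^\dagger_{-\sigma}(w^x)b_x .
\end{equation}

Let $u_s=e^{-sh}\delta_x$. Differentiating $c_\dn(u_s)c_\up(u_s)$ in $s$, and
using (\ref{two}), we find
\[
b_x=\int_0^\infty[c_\dn(u_s)c_\up(hu_s)+c_\dn(hu_s)c_\up(u_s)]\,ds,\qquad
\int_0^\infty\|u_s\|^2ds=\frac1g .
\]
These relations give the identity
\begin{equation}\label{sos}
\hat e_x\equiv2\sum_\sigma\int_0^\infty\Big(|\Gamma_{x\sigma}[e^{-s\lambda}]|^2
+\frac{g^2}4|T_{x\sigma}[e^{-s\lambda}]|^2\Big)ds
=2\sum_\sigma\int_0^\infty|c_\sigma(hu_s)|^2ds-g\,b_x^\dagger b_x .
\end{equation}
Indeed, the cross terms of $|\Gamma|^2$ contribute $-2gb_x^\dagger b_x$. The terms
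$b^\dagger cc^\dagger b$ and $b^\dagger c^\dagger cb$ combine through the
anticommutator and contribute $+gb_x^\dagger b_x$. Since
$2\int_0^\infty h^2e^{-2sh}ds=h$,
\begin{equation}
H_*=\sum_x\hat e_x,\qquad \hat e_x\ge0 .
\end{equation}
By (\ref{decay}), the coefficient of $c^\dagger_{y\sigma}c_{z\sigma}$ in
$\hat e_x$ is at most $C(1+|x-y|)^{-10}(1+|x-z|)^{-10}$ in modulus. In
particular $\|\hat e_x\|\le C$.

For an arbitrary unit vector $\Psi$ put $e_x=\langle\Psi,\hat e_x\Psi\rangle$ and
\[
n_x=\sum_\sigma\|c_{x\sigma}\Psi\|^2,\qquad D_x=\|b_x\Psi\|^2,\qquad
q_x=\sum_\sigma\|a_{x\sigma}\Psi\|^2+\sum_{z\sim x}\|(b_x-b_z)\Psi\|^2,
\]
where $z\sim x$ means nearest neighbors. Choose shortest paths $\gamma(x,y)$,
endpoints included, covariantly under translations. The Pauli principle gives
$c_{y\sigma}b_y=0$, and hence
\begin{equation}\label{path}
\|c_{y\sigma}b_x\Psi\|\le\|(b_x-b_y)\Psi\|\le\sum_{z\in\gamma(x,y)}\sqrt{q_z}.
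\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it The quantities $q_x$,
$\|\Gamma_{x\sigma}[1]\Psi\|^2$ and $\|c_\sigma(w^x)b_x\Psi\|^2$ are bounded by
$(K*e)_x$, with $K$ independent of $\Psi$.}

\smallskip\noindent{\it Proof. Step 1.} Since
$\sum_y(hF(h))_{xy}w^y=(g/2)F(h)\delta_x$, we have
\[
\Gamma_{x\sigma}[F]=\sum_y(hF(h))_{xy}
\big[a_{y\sigma}+\sigma c^\dagger_{-\sigma}(w^y)(b_y-b_x)\big].
\]
With (\ref{decay}) and (\ref{path}) this gives
\begin{equation}\label{genF}
\|\Gamma_{x\sigma}[F]\Psi\|+\|T_{x\sigma}[F]\Psi\|
\le\|F\|_{C^{10}}\,(K*\sqrt q)_x .
\end{equation}

{\it Step 2.} We now prove a converse. Fix $z\sim x$ and put $w_1=w(z-x)$. The
equation $hw^x=(g/2)\delta_x$, evaluated at $z$, gives $w_1\ge1/(2d+m_L)$. Also
\[
1-w_1=\frac g{2L^d}\sum_\kk\frac{1-\cos k_1}{h_\kk}\ge\frac g{2(4d+m_L)} .
\]
So $w_1$ and $1-w_1$ are both at least $1/C$.

Let $f=c_\dn(h\delta_x)$. Write $O\simeq0$ if $O$ is a sum of a fixed number of
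terms $O'O''$, where $\|O'\|\le C$ and $O''$ is one of $a_{x\sigma}$,
$a_{z\sigma}$, or $T_{x\dn}[\lambda]=fb_x$. From
$[b_x,c^\dagger_{-\sigma}(u)]=-\sigma u(x)c_{x\sigma}$ we get
\begin{align}
b_xa_{z\sigma}&=c_{z\sigma}b_x+w_1c_{x\sigma}b_z
-\sigma c^\dagger_{-\sigma}(w^z)b_xb_z,\label{r1}\\
b_za_{x\sigma}&=c_{x\sigma}b_z+w_1c_{z\sigma}b_x
-\sigma c^\dagger_{-\sigma}(w^x)b_xb_z.\label{r2}
\end{align}
Take $\sigma=\up$ and multiply both equations on the left by $f$. Note that
$\{f,c^\dagger_\dn(w^z)\}=0$ and $\{f,c^\dagger_\dn(w^x)\}=g/2$. The first
equation gives $w_1fc_{x\up}b_z\simeq0$, and the second gives
$fc_{x\up}b_z-(g/2)b_xb_z\simeq0$. Hence $b_xb_z\simeq0$.

Solving the linear system (\ref{r1}), (\ref{r2}) now yields
$c_{z\sigma}b_x\simeq0$ and $c_{x\sigma}b_z\simeq0$. Finally,
\[
c_{z\dn}a_{x\up}+c_{x\up}a_{z\dn}=w_1(b_z-b_x)
+c^\dagger_\dn(w^x)c_{z\dn}b_x-c^\dagger_\up(w^z)c_{x\up}b_z ,
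\]
so $b_x-b_z\simeq0$. We have shown that
\begin{equation}\label{converse}
\sqrt{q_x}\le C\|T_{x\dn}[\lambda]\Psi\|
+C\sum_{|z-x|\le1}\sum_\sigma\|\Gamma_{z\sigma}[1/\lambda]\Psi\| .
\end{equation}

{\it Step 3.} For $0<\epsilon\le1$, approximate $1/\lambda$ by
$1/(\lambda+\epsilon)$, and $\lambda$ by $\lambda/(1+\epsilon\lambda)^2$. The
errors have $C^{10}$ norm at most $C\epsilon$. The approximants are the Laplace
transforms of $e^{-\epsilon s}$ and $\epsilon^{-2}(1-s/\epsilon)e^{-s/\epsilon}$,
whose $L^2(ds)$ norms are at most $\epsilon^{-3/2}$.

In (\ref{converse}), bound the approximants by (\ref{sos}) and the Schwarz
inequality, and the errors by (\ref{genF}). This gives
\[
\sqrt q\le\epsilon^{-3/2}K_1*\sqrt e+\epsilon K_2*\sqrt q ,
\]
with $K_1,K_2$ independent of $\epsilon$. Choose $\epsilon\ge1/C$ with
$\epsilon\|K_2\|\le1/2$ and iterate. Then $\sqrt q\le K*\sqrt e$. The lemma
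follows from (\ref{genF}) and $(K*\sqrt e)^2\le\|K\|\,K*e$. \hfill$\Box$

\medskip
The local energy also controls the particle number and the spin. Let $S^a_x$,
$a=1,2,3$, be the site spin operators. Put $\varphi_z(x)=\max(0,1-|x-z|/R)$ and
$S^a(\varphi)=\sum_x\varphi(x)S^a_x$.

\medskip\noindent{\bf Lemma 2.} {\it If $R\ge2$ and $L\ge10R$, then, with
$Y=e(2R)+1/R$,}
\begin{align}
n(R)&\le CR^{12/7}\,[1+e(4R)],\label{number}\\
|\langle\Psi,S^3(\varphi_0)\Psi\rangle|&\le CY+CR^{-1}\sqrt{n(R)\,Y}.\label{spin}
\end{align}

\smallskip\noindent{\it Proof.} For a cube $Q$ of side $s$ we claim that
\begin{equation}\label{cube}
\sum_{x\in Q}b_x^\dagger b_x\le1+d\,s^{d+1}
\sum_{\langle zz'\rangle\subset Q}|b_z-b_{z'}|^2 .
\end{equation}
Both sides conserve the number $j$ of particles in $Q$, and the claim is trivial
for $j\le2$. If $\Phi$ has $j\ge3$ particles in $Q$ and $x\in Q$, then
\[
(j-2)\|b_x\Phi\|^2=\sum_{y\in Q,\sigma}\|c_{y\sigma}(b_x-b_y)\Phi\|^2
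\le d\,s\sum_{\langle zz'\rangle\subset Q}\sum_{y\in Q,\sigma}
\|c_{y\sigma}(b_z-b_{z'})\Phi\|^2 .
\]
The last sum over $y,\sigma$ equals $(j-2)\|(b_z-b_{z'})\Phi\|^2$. Dividing by
$j-2$ and summing over $x$ proves (\ref{cube}).

Cover $\{|x|\le R\}$ by disjoint cubes of side $\lceil R^{3/7}\rceil$ inside
$\{|x|\le2R\}$. Since $d\le3$, we obtain $D(R)\le CR^{12/7}[1+q(2R)]$. The
definition of $a_{x\sigma}$ gives $n_x\le2q_x+CD_x$. Lemma 1 and (\ref{conv})
now prove (\ref{number}).

For the spin, let $t_{xy}=c_{y\dn}c_{x\up}-c_{x\dn}c_{y\up}=-t_{yx}$. Expanding
$|a_{x\sigma}|^2$ gives
\begin{equation}\label{spinid}
2S^3_x=\sum_\sigma\sigma\big(|a_{x\sigma}|^2+|c_{-\sigma}(w^x)b_x|^2\big)
+2\,{\rm Re}\sum_yw(y-x)\,b_x^\dagger t_{xy}.
\end{equation}
Multiply by $\varphi_0(x)$ and sum over $x$. By Lemma 1 the squares contribute at
most $CY$. By antisymmetry of $t_{xy}$, the last term contributes
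\begin{equation}\label{cross}
{\rm Re}\sum_{xy}w(y-x)\big\langle[\varphi_0(x)b_x-\varphi_0(y)b_y]\Psi,\,
t_{xy}\Psi\big\rangle .
\end{equation}
The first vector has norm at most $|x-y|\sqrt{D_x}/R+\|(b_x-b_y)\Psi\|$. For the
second, use
\[
c_{y\dn}c_{x\up}=c_{y\dn}a_{x\up}+w(y-x)b_x-c^\dagger_\dn(w^x)c_{y\dn}b_x
\]
and (\ref{path}) to get $\|t_{xy}\Psi\|\le C\sum_{z\in\gamma(x,y)}\sqrt{q_z}$.
The summand in (\ref{cross}) is symmetric in $x,y$, and it vanishes unless one of
them is within $R$ of the origin. So (\ref{cross}) is bounded in modulus by
$C\sum_{|x|\le R}[(K*q)_x+R^{-1}\sqrt{D_x(K*q)_x}\,]$. Lemma 1, (\ref{conv}) and
the Schwarz inequality give (\ref{spin}). \hfill$\Box$

\subsection{Correlations at finite density.}

Let $0\le\nu\le1$ and $H=H_*-\nu\hat N$. We restrict $H$ to states with at most
$N'$ particles, where $N'$ is arbitrary, and call its lowest eigenvalue there
$\mathcal E$. At finite density the sum $\sum_xe_x$ is extensive, so we need a
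bound on its local parts.

\medskip\noindent{\bf Lemma 3.} {\it Let $\Psi$ be a unit vector in this space
with $\langle\Psi,H\Psi\rangle\le\mathcal E+u$. If $R\ge C$ and $L\ge CR$, then}
\begin{equation}\label{local}
e(R)\le2u+C\nu R^3+CR^{-1/14}.
\end{equation}

\smallskip\noindent{\it Proof.} We remove the particles near the origin, without
breaking isolated pairs, and apply the variational principle to what remains.

{\it Step 1: the removal.} Put $W=R^{6/7}$ and $\ell=\lceil R^{1/112}\rceil$, and
fix $r\in[3R,4R]$. Let $\theta(x)$ equal $\pi/2$ for $|x|\le r$, vanish for
$|x|\ge r+W$, and be linear in $|x|$ in between.

In an occupation configuration $\xi$, call two particles a {\it dimer} if they
are within distance $\ell$ of each other and no third particle is within $\ell$
of either. Independently for each dimer, located at $x$ and $y$, mark both its
particles with probability $\sin^2\frac12[\theta(x)+\theta(y)]$ and neither
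otherwise. Mark any other particle if and only if its position satisfies
$|x|\le r$. Two particles on one site always receive the same mark.

Let $p(\eta|\xi)$ be the probability that the marked set is $\eta$. Introduce a
second species of spin-$\frac12$ fermions, whose operators carry a prime. Obtain
$|\xi,\eta\rangle$ from the ordered product of creation operators $|\xi\rangle$
by priming the marked factors. Then
\[
V|\xi\rangle=\sum_\eta\sqrt{p(\eta|\xi)}\,|\xi,\eta\rangle
\]
defines an isometry.

The diagonal elements of $V^\dagger(H+H')V$ are those of $H$. Suppose that
$\tilde\xi$ arises from $\xi$ by moving one particle, and that this move takes
$\eta$ to $\tilde\eta$. The corresponding matrix element of $H$ is multiplied by
\[
O(\xi,\tilde\xi)=\sum_\eta\sqrt{p(\eta|\xi)\,p(\tilde\eta|\tilde\xi)}\in[0,1].
\]
Here we used that the reordering sign does not depend on the marks, and that a
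hop onto a mode occupied by the other species produces a vector orthogonal to the
range of $V$. Since $O$ is symmetric,
\begin{equation}\label{ims}
\langle V\Psi,(H+H')V\Psi\rangle\le\mathcal E+u+I_r,\qquad
I_r=\sum_\xi|\Psi(\xi)|^2\sum_{\text{hops }\xi\to\tilde\xi}[1-O(\xi,\tilde\xi)].
\end{equation}

Whether a particle belongs to a dimer, and with which partner, depends only on
the particles within $2\ell$ of it. Hence $O=1$ for a move of any length within
$\{|x|\le r-3\ell\}$: every particle whose status can change is marked with
certainty, and so is its partner. Likewise $O=1$ for a move within
$\{|x|\ge r+W+3\ell\}$.

In particular
$V^\dagger c'^{\dagger}_{y\sigma}c'_{z\sigma}V=c^\dagger_{y\sigma}c_{z\sigma}$
for $|y|,|z|\le2R$, and the double occupancies there are also reproduced. By
(\ref{sos}), $\langle V\Psi,\hat e'_xV\Psi\rangle\ge e_x-CR^{-4}$ for $|x|\le R$.
The remaining $\hat e'_x$ are nonnegative, and at most $CR^3$ particles are
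marked. The unmarked particles number at most $N'$, so
$\langle V\Psi,HV\Psi\rangle\ge\mathcal E$. Thus $\mathcal E$ cancels from
(\ref{ims}), leaving
\begin{equation}\label{cut}
e(R)\le u+C\nu R^3+C/R+I_r .
\end{equation}

{\it Step 2: the cost.} Only hops from sites $x$ in the layer
$r-4\ell\le|x|\le r+W+4\ell$ contribute to $I_r$. Each such hop falls into at
least one of three cases.

(a) Exactly one other particle is within $2\ell$ of $x$, and it is within
$\ell-1$. The two form a dimer before and after the hop, and no other dimer
changes. Then $O$ is the cosine of an angle of size at most $\pi/4W$. These hops
contribute at most $Cn_x/W^2$.

(b) No other particle is within $\ell-1$ of $x$. Let $\Pi$ project onto the
configurations in which this neighborhood is empty. The probability of the event,
for a particle of spin $\sigma$, is $\|\Pi c_{x\sigma}\Psi\|^2$. Since
$\Pi c^\dagger_{y,-\sigma}=0$ for $|y-x|<\ell$,
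\[
\|\Pi c_{x\sigma}\Psi\|^2\le2q_x+2D_x\sum_{|y|\ge\ell}w(y)^2\le2q_x+Cn_x/W^2 .
\]
The last step uses (\ref{decay}) with $j=100$ and $W^2\le\ell^{192}$.

(c) At least two other particles are within $2\ell$ of $x$. The probability is at
most $\sum\|c_{y\sigma'}c_{z\sigma''}c_{x\sigma}\Psi\|^2$, a sum of at most
$C\ell^6$ terms. Insert
$c_{x\sigma}=a_{x\sigma}+\sigma c^\dagger_{-\sigma}(w^x)b_x$ and move the creation
operator to the left. Every resulting term ends in $a_{x\sigma}$,
$c_{y\sigma'}b_x$ or $c_{z\sigma''}b_x$. By (\ref{path}), each squared norm is at
most $C\ell$ times the sum of $q$ along $\gamma(x,y)$ and $\gamma(x,z)$. The total
over $|x|\le6R$ is at most $C\ell^8q(7R)$.

Now average over $r\in[3R,4R]$. The layer is contained in $\{|x|\le6R\}$, and each
site lies in it for a fraction at most $CW/R$ of the values of $r$. By Lemmas 1
and 2, the average of $I_r$ is at most
\[
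\frac{CW}R\Big[\frac{n(6R)}{W^2}+\ell^8q(7R)\Big]\le CR^{-1/14}[1+e(24R)] .
\]

{\it Step 3: iteration.} Equation (\ref{cut}) becomes
\[
e(R)\le u+C\nu R^3+\zeta\,[1+e(24R)],\qquad \zeta=CR^{-1/14}\le\tfrac12 .
\]
Apply this at the 43 scales $R,24R,\dots,24^{42}R$, and finish with $e_x\le C$.
The remainder is at most $C\zeta^{43}R^3\le CR^{-1/14}$, which proves
(\ref{local}). \hfill$\Box$

\subsection{Opening of the gap.}

Lemmas 2 and 3 show that the local spin is small at low energy. We now show that
once it is small enough it vanishes. Let $P_u$ be the spectral projection of the
restricted $H$ onto $[\mathcal E,\mathcal E+u]$, and put
\[
\alpha(u)=\|P_uS^a(\varphi_z)P_u\| .
\]
By rotation and translation invariance, $\alpha$ does not depend on $a$ or $z$.

\medskip\noindent{\bf Lemma 4.} {\it Let $R\ge C$ and $L\ge10R$. If
$\alpha(1/R)\le R^{-1/3}$, then every vector in the range of $P_{1/(2R)}$ is a
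spin singlet.}

\smallskip\noindent{\it Proof.} Write $O(\tau)=e^{iH\tau}Oe^{-iH\tau}$. We use the
Lieb--Robinson bound for lattice fermions \cite{LR}. For even operators $O_1,O_2$
whose supports are at distance $l$, it states that
\[
\|[O_1,O_2(\tau)]\|\le C\,\|O_1\|\,\|O_2\|\,|{\rm supp}\,O_1|\,e^{v|\tau|-l}.
\]
Here $v$ is a numerical multiple of the largest norm of a local term of $H$, so
$v\le C$.

Fix a Schwartz function $\chi$ with $\int\chi=1$ whose Fourier transform is
supported in $[-1,1]$. For $0<\delta\le1$ put
\[
\tilde S_z=\int\chi(\tau)\,S^2(\varphi_z)(\tau/\delta)\,d\tau .
\]
This operator changes the energy by at most $\delta$, and
$\|P_u\tilde S_zP_u\|\le C\alpha(u)$. The total spin is conserved, so
$\sum_z\tilde S_z=Z\sum_xS^2_x$, where $Z=\sum_x\varphi_0(x)\ge R^d/C$. The spin
commutation relations therefore give
\begin{equation}\label{su2}
iS^3(\varphi_0)=\frac1Z\sum_z\,[S^1(\varphi_0),\tilde S_z].
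\end{equation}

Place (\ref{su2}) between two factors $P_{u-\delta}$. We may insert $P_u$ between
the two operators of each commutator, so each term has norm at most
$C\alpha(u)^2$. For $|z|\ge4R$ there is a second bound. Splitting the time
integral at $|\tau|=\delta|z|/4v$ gives
$\|[S^1(\varphi_0),\tilde S_z]\|\le CR^9(\delta|z|)^{-j}$ for any fixed $j$. Take
$j=348$. Use the first bound for $|z|\le r$ and the second for $|z|>r$, where
$r\ge4R$. Then
\begin{equation}\label{rec}
\alpha(u-\delta)\le C(r/R)^3\big[\alpha(u)^2+R^9(\delta r)^{-348}\big].
\end{equation}

For $i=0,1,2,\dots$ set
\[
\beta_i=2^{-12i}R^{-1/3},\qquad \delta_i=2^{-i-2}/R,\qquad r_i=R\beta_i^{-1/6},
\qquad u_0=1/R,\qquad u_{i+1}=u_i-\delta_i .
\]
Then $\delta_ir_i\ge\beta_i^{-1/12}/4$ and $R^9\le\beta_i^{-27}$. If
$\alpha(u_i)\le\beta_i$, Eq.~(\ref{rec}) gives
$\alpha(u_{i+1})\le C\beta_i^{3/2}$, which is at most $\beta_{i+1}$ for $R\ge C$.
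By induction $\alpha(u_i)\le\beta_i$ for all $i$.

Since $u_i\ge1/(2R)$ and $\alpha$ is nondecreasing, $\alpha(1/(2R))=0$. Summing
over $z$, we see that every component of the total spin vanishes on the range of
$P_{1/(2R)}$. \hfill$\Box$

\medskip
We can now choose the parameters. If $e(4R)\le3/R$, Lemma 2 gives
$|\langle\Psi,S^3(\varphi_0)\Psi\rangle|\le CR^{-1/2}$. Fix $R$, a power of $M$,
so large that this is at most $R^{-1/3}$ and that Lemma 4 applies. Put
$\Delta=1/(4R)$.

Next apply Lemma 3 with $u=1/R$ at a radius $R'\ge4R$. Choose $R'$ large, and then
$\nu_0\le\Delta/2$ small, so that the last two terms of (\ref{local}) are each at
most $1/(2R)$ for $\nu\le\nu_0$. Every unit vector in the range of $P_{1/R}$ then
has $e(4R)\le e(R')\le3/R$, so the hypothesis of Lemma 4 holds. The numbers $R$,
$R'$ and $1/\nu_0$ are bounded by fixed powers of $M$. We have proved the
following.

\medskip\noindent{\bf Proposition.} {\it For $0\le\nu\le\nu_0$, $L\ge C$ and any
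$N'$, every eigenstate of $H_*-\nu\hat N$ with at most $N'$ particles and energy
at most $\mathcal E+2\Delta$ is a singlet. In particular its particle number is
even.}

\medskip
Taking $N'=2L^d$ gives the gap in the grand canonical ensemble.

\subsection{Spectral functions at fixed density.}

To reach every small density, without assuming that $E_N$ is convex on even $N$,
we need one more estimate.

\medskip\noindent{\bf Lemma 5.} {\it For even $N\ge2$ with $\rho\le1/C$,}
\[
-C\rho^{1/8}\le E_N-E_{N-2}\le C\rho^{1/4},\qquad E_N\le CN\rho^{1/4}.
\]

\smallskip\noindent{\it Proof.} If $H_*\Phi=E\Phi$ and $\Pi$ projects onto a set of
configurations, then
\begin{equation}\label{proj}
\langle\Pi\Phi,(H_*-E)\Pi\Phi\rangle=-\langle(1-\Pi)\Phi,H_*\Pi\Phi\rangle .
\end{equation}
Only hops that leave the set contribute to the right side.

Let $s=\lceil\rho^{-1/4}\rceil$. Since $L\ge\rho^{-1/3}$, we have $s+2<L$. By
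averaging over positions, there is a cube $Q$ of side $s$ which, together with its
neighboring sites, contains on average at most $C\rho^{1/4}$ particles in
$\Omega_{N-2}$. Project $\Omega_{N-2}$ onto the configurations with $Q$ empty. The
squared norm stays above $1/2$, and by (\ref{proj}) the energy rises by at most
$C\rho^{1/4}$.

Now project the two-particle zero mode $w(x-y)$ onto $x,y\in Q$. Its squared norm
is at least $s^d$, and (\ref{proj}) is at most $Cs^{d-1}$, so its energy is at
most $C/s$. In the product of the two states the energies add, because hopping
across the boundary of $Q$ has zero expectation. This proves the upper bound on
$E_N-E_{N-2}$. Summing it from $E_0=0$ gives the bound on $E_N$.

For the lower bound, use
$[b_x,H_*]=c_{x\dn}\Gamma_{x\up}[1]-c_{x\up}\Gamma_{x\dn}[1]$. Lemma 1 with
$\Psi=\Omega_N$ gives $\sum_x\|(H_*-E_N)b_x\Omega_N\|^2\le CE_N$. Also
$g\sum_xD_x\ge m_LN-E_N\ge m_LN/2$. With the trial states $b_x\Omega_N$ and the
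Schwarz inequality, we get
$E_{N-2}-E_N\le(CE_N/\sum_xD_x)^{1/2}\le C\rho^{1/8}$. \hfill$\Box$

\medskip\noindent{\it Proof of the Theorem.} Choose $\rho_0\ge1/C$ so small that,
by Lemma 5, $|E_j-E_{j-2}|\le C\rho^{1/8}\le\nu_0$ for all even $j$ with
$2\le j\le N+2$. Since $L\ge\rho_0^{-1/3}$, we may also assume that $L$ is large
enough for the Proposition.

Apply the Proposition with $\nu=\nu_0$, and with $N'=N$ or $N'=N+2$. The minimum
$\mathcal E$ is attained at an even particle number, and $E_j-\nu_0j$ decreases
along even $j\le N'$. Hence $\mathcal E=E_{N'}-\nu_0N'$. The choice $N'=N$ gives
the spin gap, and the two choices give
\[
E_{N-1}\ge E_N+2\Delta-\nu_0,\qquad
E_{N+1}\ge E_{N+2}+2\Delta-\nu_0\ge E_N+2\Delta-2\nu_0 .
\]
Since $\nu_0\le\Delta/2$, this proves (i), and also $E_{N-1}\ge\bar E+\Delta$.

The intermediate states in $A$ and $B$ have $N\pm1$ particles, so both functions
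vanish for $|\omega|<\Delta$. Moreover $\sum_xD_x\le N/2$, so
$\Delta_o\le gL^{-d}\sum_x\sqrt{D_x}\le g\sqrt\rho$. This proves (ii).

For (iii), the equation of motion can be written in two ways:
\[
[c_{x\up},H_*]-c_\up(h\delta_x)=-g\,c^\dagger_{x\dn}c_{x\dn}c_{x\up},\qquad
[c_{x\up},H_*]+c_\up(h\delta_x)=2\Gamma_{x\up}[1].
\]
The anticommutator of the first operator with its adjoint at site $y$ is
$g^2\delta_{xy}c^\dagger_{x\dn}c_{x\dn}$. Since $\Omega_N$ is a singlet, this gives
the first relation in (\ref{mom}). The second form, with Lemmas 1 and 5, gives
\[
\sum_\kk\int(\omega+h_\kk)^2A^-(\kk,\omega)\,d\omega
=4\sum_x\|\Gamma_{x\up}[1]\Omega_N\|^2\le CE_N\le CN\rho^{1/4}.
\]
The total weight of $A^-$ is $N/2$, which completes the proof. \hfill$\Box$

\medskip
The range of couplings in the theorem cannot be enlarged. For $N=2$ we have
$E_1-E_2=m_L$. When $d=3$ and $g\le g_c$ this tends to zero as $L\to\infty$, so no
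$\Delta>0$ satisfies (i). When $E_b>0$, the same example shows that
$\Delta\le E_b/2$. In two dimensions $E_b$ is exponentially small in $1/g$, so the
form $e^{-c/g}$ of our bound is correct apart from the value of $c$.

We have not optimized the power $p$, and we do not claim that $\rho_0$ reaches the
density $\rho=0.1$ studied in Ref.~\cite{RCD}. Nor do we prove long range order.
At strong coupling Grover's theorem \cite{Grover} gives better constants and
covers all densities, while weak coupling at arbitrary density remains open. Our
conclusions are the following.
\begin{itemize}
\item {\bf 1-} The dilute 2D attractive Hubbard model has a one-particle gap and a
spin gap, uniform in the volume, for every $U<0$. In 3D this holds whenever two
particles bind.
\item {\bf 2-} The distinction between gap and order parameter, found
approximately in Refs.~\cite{Leggett,RDS,RCD}, is a property of the exact ground
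state. As $\rho\to0$ the order parameter vanishes and the gap does not. The
addition and removal spectra concentrate on
$\omega=\pm(\varepsilon_\kk+2dt+E_b/2)$.
\end{itemize}

\end{document}
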